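# Incomplete softening of the stripe compression mode in a trapped spin-orbit-coupled supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stripe phase of a spin-orbit-coupled Bose-Einstein condensate is a supersolid, and the softening of its compression mode has been used to locate the transition to the plane-wave phase. The current theory predicts that the mode frequency vanishes at a density-independent Raman coupling, so that any residual gap is a finite-size effect. Here, we show that in a harmonic trap a gap survives the thermodynamic limit, although the transition is continuous. Stripes appear first at the trap center, where they are confined by the density dependence of the phase boundary. We obtain the gap in closed form, at arbitrary density for axial trapping and at low density for any three-dimensional harmonic trap. At low density, we also determine the minimum frequency across the whole transition in three geometries. In two of them, the minimum does not mark the onset of supersolidity.

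---

A supersolid is both a superfluid and a crystal, and it carries excitations of both kinds. In Raman-coupled condensates, the crystal is a pattern of stripes formed by two interfering dressed states [1–3]. The stripe spacing oscillates in a compression mode, which is the spin-dipole mode of these states [4–6]. Chisholm *et al.* observed this mode in ⁴¹K and located the supersolid transition through its softening [7]. Their mixture model predicts that, at zero detuning, the frequency vanishes at a coupling $\Omega_0$ that is independent of density. They attribute the remaining gap to the finite size of the cloud.

Other work has treated trapped modes numerically [4–6], and sound and moving stripes in uniform gases with equal intraspin interactions [8,9]. For equal intraspin interactions the transition is first order, and a finite frequency is expected for that reason [5,6]. We consider unequal interactions, as in the experiment, for which the transition is continuous at low density. We show that the mode nevertheless stays gapped, and we calculate the gap.

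Several ingredients are known. They are the density dependence of the homogeneous phase boundary [3,10], the roton of the plane-wave phase [11], and the three-body forces [12] and density-dependent gauge fields [13] of dressed condensates. The confinement of rotons by an inhomogeneous density was identified in dipolar gases by Jona-Lasinio, Łakomy and Santos [14]. The new results are the compression frequency at the onset of stripes and its behavior across the transition.

## I. Spin-orbit-coupled supersolids beyond the mixture model

We use zero-temperature Gross-Pitaevskii theory at zero detuning, in units $\hbar=k_R=E_R=1$, so that $m=1/2$. The energy is

$$
E=\int\Big[\Psi^\dagger(H_0+V)\Psi+\tfrac g2n^2+\tfrac h2s^2-fns\Big],\qquad H_0=(\mathbf k-\tau_z\mathbf e_x)^2-2w\tau_x. \tag{1}
$$

Here $w=\hbar\Omega/4E_R<1$, $V$ is the harmonic trap, $n=\Psi^\dagger\Psi$ and $s=\Psi^\dagger\tau_z\Psi=n_\downarrow-n_\uparrow$. The couplings are

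$$
g,h=\tfrac14(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}\pm2g_{\uparrow\downarrow}),\qquad f=\tfrac14(g_{\uparrow\uparrow}-g_{\downarrow\downarrow}),
$$

with $h>f>0$. The lower band has two wells, $r$ and $\ell$, at $k_x=\pm c$ with $c=\sqrt{1-w^2}$. The dipole frequency is $\omega_D=c\,\omega_x$. We measure the chemical potential $\mu$ from the band bottom and write $\varepsilon=\mu/E_R$. Throughout, the two wells have the same chemical potential, as they do in the ground state.

The mixture model [1,2,7] keeps the two-body couplings

$$
g_{rr},\,g_{\ell\ell}=g+hc^2\mp2fc,\qquad g_{\ell r}=g(1+w^2)-hc^2 .
$$

Its transition point $\Omega_0$ is the zero of

$$
\Delta g\equiv g_{\ell r}-g_{rr}=gw^2-2c(hc-f). \tag{2}
$$

Just below $\Omega_0$, the result of Ref. [7] for the compression frequency is $\omega_{SC}^2\simeq\omega_D^2|\Delta g|/g_{rr}$.

Since $\Delta g$ vanishes at the transition, the next order in density controls the physics there. We find (Methods) that moving an atom from the majority well $r$ to the minority well $\ell$ costs the energy

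$$
U=\Delta g\,n-\Gamma n^2,\qquad
\Gamma=\frac{w^2}{16c^4}\Big[(11c^2-3)g^2-4c(5-c^2)gf+8c^2f^2\Big], \tag{3}
$$

with $\Gamma$ evaluated at $\Omega_0$. We define the dimensionless coefficient $\gamma=\Gamma/g_{rr}^2$ and assume $\gamma>0$. This holds at weak Raman coupling, where $\Gamma\simeq w^2(g-f)^2/2$. It also holds at the three magnetic fields of Ref. [7], where $\gamma=0.049$, $0.085$ and $0.081$.

## II. Compression mode at the onset of stripes

Consider first a gas that is uniform along $y$ and $z$ and trapped along $x$. The thermodynamic limit is $\omega_x\to0$ at fixed $\mu$.

As $\Omega$ is lowered, $U$ first becomes negative at the peak density $n_0$. This happens at a coupling $\Omega_{\rm on}>\Omega_0$ given by $\Delta g=\Gamma n_0$. At that point,

$$
U=\Gamma n(n_0-n)\simeq\gamma\varepsilon\,V(x)
$$

near the center. The minority atoms therefore sit in a weakened copy of the trap. Their dipole oscillation modulates the relative momentum of the two wells, so it is the stripe compression mode. Its frequency is

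$$
\boxed{\ \omega_{\rm on}=\omega_D\sqrt{\gamma\,\mu/E_R}\ }\qquad(\mu\ll E_R). \tag{4}
$$

The ratio $\omega_{\rm on}/\omega_x$ does not depend on the size of the cloud.

The argument extends to arbitrary density. Let $\Delta_{\rm rot}$ and $m_{\rm rot}$ be the gap and mass of the roton of the homogeneous plane-wave state, and let $\Omega_c(\mu)$ be the coupling at which the gap closes. If $d\Omega_c/d\mu>0$, then

$$
\boxed{\ \frac{\omega_{\rm on}^2}{\omega_x^2}=\frac{m}{m_{\rm rot}}\,\frac{\partial\Delta_{\rm rot}}{\partial\Omega}\,\frac{d\Omega_c}{d\mu}\ } \tag{5}
$$

at the coupling where the center of the cloud becomes unstable. This is the onset of stripes when the transition is continuous and $\Omega_c$ is largest at the center. Both conditions hold at low density. Equation (S8) gives the right-hand side in closed algebraic form, with both bands included.

Equation (5) ties together the two predictions of the mixture model. That model softens completely *because* its phase boundary is independent of density.

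In a three-dimensional trap, the density-dependent gauge field drives a weak circulating flow in the majority condensate. For nucleation at the center of a vortex-free cloud, Eq. (4) then holds for any anisotropy with the replacement

$$
\Gamma\to\Gamma+m_0\Gamma_1+m_0^2\Gamma_2. \tag{6}
$$

The geometric factor $m_0\le1/3$ and the positive constants $\Gamma_{1,2}$ are given in Methods. The flow can only increase the gap.

## III. Compression mode across the supersolid phase transition

We now follow the mode into the stripe phase at low density, in three geometries:

- the transversely uniform tube of Sec. II;
- a cigar with a Thomas-Fermi transverse profile of radius $R_\perp\ll1/(\varepsilon k_R)$, in the limit $\omega_x\to0$;
- a spherical cloud of radius $R$ at weak Raman coupling, $w\ll1$, with $1/w\ll\varepsilon k_RR\lesssim1/w^2$.

We measure the distance from the onset by

$$
b=\frac{\Omega_{\rm on}-\Omega}{\Omega_{\rm on}-\Omega_0}.
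$$

For $0<b<1$, a striped core of radius $\sqrt b\,R$ is surrounded by an unmodulated gas, where $R$ is the Thomas-Fermi radius along $x$. At $b=1$, which is the transition point of the mixture model, the stripes reach the edge of the cloud.

In each geometry the frequency takes the form

$$
\omega_{SC}^2=\tfrac12\lambda(b)\,\omega_{\rm on}^2, \tag{7}
$$

where $\lambda(b)$ is the bottom of the spectrum of a parameter-free eigenvalue problem, Eq. (S12). For the tube and the sphere, $\omega_{\rm on}$ is given by Eq. (4). For the cigar, $\omega_{\rm on}^2=\omega_D^2\,\bar\Gamma\mu/(2g_{rr}^2)$, with $\bar\Gamma$ given by Eq. (S11) and assumed positive. We prove the following values and bounds.

| | Uniform tube | Cigar | Sphere |
|---|---|---|---|
| $0<b\le1$ | $2-b\le\lambda\le2$ | $2\le\lambda\le2+b$ | $2-1.14b\le\lambda\le2-0.74b$ |
| $\lambda(1)$ | $1$ | $3$ | $(5\sqrt{33}-27)/2\approx0.861$ |
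| $b\ge1$ | $2b-1\le\lambda\le2b-\frac25$ | $4b-1\le\lambda\le4b-\frac47$ | $2b-1.14\le\lambda\le2b-\frac67$ |
| Softest point | $\Omega_0$ | $\Omega_{\rm on}$ | $\Omega_0$ |
| Minimum of $\omega_{SC}/\omega_{\rm on}$ | $1/\sqrt2$ | $1$ | $0.656$ |

The frequency is thus bounded away from zero throughout the transition, and its minimum is known exactly within Eq. (7). For an anisotropic three-dimensional trap in the same regime as the sphere, we obtain

$$
\omega_{SC}\ge0.65\sqrt{\gamma\varepsilon}\,\min(\omega_D,\omega_y,\omega_z). \tag{8}
$$

For $b\gg1$, the tube and the sphere recover the law $\omega_{SC}^2=\omega_D^2|\Delta g|/g_{rr}$ of Ref. [7]. The cigar gives $4/3$ of this value, because its spin texture is locked transversely.

In the tube and the sphere, the softest point lies at the mixture-model coupling even though the transition has moved. There, the minimum marks the arrival of the stripes at the edge of a cloud whose center is already supersolid.

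## IV. Discussion and outlook

At 51.75 G, the scattering lengths of Ref. [7] are $(a_{\uparrow\uparrow},a_{\downarrow\downarrow},a_{\uparrow\downarrow})=(110,65,39)\,a_0$, which gives $\hbar\Omega_0=2.04E_R$. The quoted atom number and trap frequencies correspond to $\mu\approx0.43E_R$. At this chemical potential, the arbitrary-density formula for the uniform tube gives

$$
\hbar\Omega_{\rm on}=2.10\,E_R,\qquad \omega_{\rm on}=0.10\,\omega_x .
$$

The low-density formulas give $2.13E_R$ and $0.16\,\omega_x$. Higher orders therefore matter at this density, and the table is only a qualitative guide there. The flow correction of Eq. (6) changes $\Gamma$ by 3%.

The shift of the onset lies within the $0.08E_R$ uncertainty quoted in Ref. [7]. Finite size also matters in that experiment: by itself it would give a gap of at most $7\hbar\omega_D^2/4\mu\approx0.18\,\omega_x$. We have not solved the crossover between the two effects, and we make no fit to the data.

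The two effects can be separated experimentally. If the trap is opened at fixed $\mu$, the finite-size contribution to $\omega_{SC}/\omega_x$ vanishes, while Eq. (5) stays constant. Equation (5) then turns the residual gap into a measurement of the slope of the supersolid phase boundary. Metastable polarizations and the case $\Gamma<0$, in which stripes start near the edge, are not covered here.

---

# Materials and Methods

The reductions below are asymptotic expansions in $\varepsilon$ or in $1/R$. The roton dispersion is exact within Bogoliubov theory, and the eigenvalue bounds are rigorous.

## I. The mixture model at next order

*Two-well energy.* The lower band is $k^2+1-2(k_x^2+w^2)^{1/2}$. Near either minimum it equals $-w^2+\sum_iM_ik_i^2$, where $\mathbf k$ is now measured from the minimum and $M=(c^2,1,1)$.

The lower and upper spinors are $u=(\cos\frac\theta2,\sin\frac\theta2)$ and $v=2\partial_\theta u$, with $\tan\theta=w/k_x$. At both minima the band gap is 4 and $d\theta/dk_x=-w$. The overlaps are

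$$
u_r\!\cdot u_\ell=w,\qquad u_r\!\cdot\tau_zu_\ell=0,\qquad v_j\!\cdot\tau_zu_j=-w,
$$

$$
v_r\!\cdot u_\ell=-v_\ell\!\cdot u_r=c,\qquad v_r\!\cdot\tau_zu_\ell=v_\ell\!\cdot\tau_zu_r=-1 .
$$

Take $\Psi=\varphi_ru_re^{icx}+\varphi_\ell u_\ell e^{-icx}$, with $n_j=|\varphi_j|^2$ and $\zeta=\varphi_r\varphi_\ell^*e^{2icx}$. Then

$$
n=n_r+n_\ell+w(\zeta+\zeta^*),\qquad s=c(n_r-n_\ell).
$$

Averaging the interaction energy over a stripe gives the couplings $g_{ij}$ of the main text.

The next order follows from the source term $[gn-fs+(hs-fn)\tau_z]\Psi$. Its upper-band component in well $j$ is $-wX_j\varphi_j$. With $p=hc-f$,

$$
X_r=pn_r-(p+gc+3f)n_\ell,\qquad X_\ell=(p+gc-f)n_r-(p+2f)n_\ell .
$$

There are three corrections to the energy density.

1. A momentum offset $k_{jx}$ changes $u_j$ by $-wk_{jx}v_j/2$, which adds $w^2n_jX_jk_{jx}$.
2. Second-order admixture of the upper band adds $-w^2n_jX_j^2/4$.
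3. The source has a harmonic $w\varphi_r^2\varphi_\ell^*(g-f\tau_z)u_re^{3icx}$, and a similar one at $-3c$.

For the third correction we need

$$
[H_0(3c)+w^2]^{-1}=\frac{8c^2+2+6c\tau_z+2w\tau_x}{64c^4}.
$$

In the vector $(g-f\tau_z)u_r$, the expectation values of $1$, $\tau_z$ and $\tau_x$ are $g^2+f^2-2gfc$, $(g^2+f^2)c-2gf$ and $(g^2-f^2)w$. The two harmonics therefore add $-w^2n_rn_\ell(T_-n_r+T_+n_\ell)$, where

$$
T_\mp=\frac{(1+3c^2)g^2\mp4c(1+c^2)gf+4c^2f^2}{16c^4}.
$$

Completing the square in $k_{jx}$ gives

$$
\begin{aligned}
e={}&\sum_jn_j\big[c^2(k_{jx}-A_j)^2+k_{j\perp}^2\big]+\tfrac12\sum_{ij}g_{ij}n_in_j\\
&-\frac{w^2}{4c^2}\sum_jn_jX_j^2-w^2n_rn_\ell(T_-n_r+T_+n_\ell),
\end{aligned}\tag{S1}
$$

with gauge fields $A_j=-w^2X_j/2c^2$. The omitted terms contain a further power of the density or of the momentum.

*Minority equation.* Near the transition, $\Delta g/g$ and $n_\ell/n$ are $O(\varepsilon)$. We consider axial gradients of order $\varepsilon$ or smaller, and now let $n$ denote the profile of the plane-wave state. Its phase $S_r$ defines a flow

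$$
\mathbf j=\nabla S_r-A_r\mathbf e_x,\qquad \sum_i\partial_i(nM_ij_i)=0 .
$$

We write $\varphi_\ell=\sqrt{n_r}\,e^{i\delta S}\chi$, where $\delta S$ is the change in the majority phase. We then subtract the real part of the majority equation from the minority equation. The trap, the chemical potential, $\partial_t\delta S$ and the quantum pressure of $\sqrt{n_r}$ all cancel.

The majority responds by $\delta n_r\sim n_\ell$ and, by continuity, by $\nabla\delta S\sim(n_\ell/n)\nabla\arg\chi$. These terms are corrections of relative order $\varepsilon$. What remains is

$$
i\partial_t\chi=-\frac1n\sum_iD_i(nM_iD_i\chi)+U\chi+4fc\,n|\chi|^2\chi,\qquad \mathbf D=\nabla-iA_\ell\mathbf e_x. \tag{S2}
$$

The nonlinear coefficient is $g_{\ell\ell}-g_{rr}=4fc>0$, so the transition is continuous.

The potential $U$ is $\partial e/\partial n_\ell-\partial e/\partial n_r$ at $n_\ell=0$, without the minority kinetic energy:

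$$
U=\Delta g\,n-\Gamma n^2-\sum_iM_ij_i^2-w^2(2p+gc+3f)\,nj_x, \tag{S3}
$$

$$
\Gamma=\frac{w^2}{4c^2}\big[(p+gc-f)^2-2p(p+gc+3f)-3p^2\big]+w^2T_- .
$$

At $\Omega_0$, Eq. (2) gives $p=gw^2/2c$. Substituting this value yields Eq. (3).

In the uniform tube, $\mathbf j=0$ and $A_\ell$ can be gauged away. Near the center at onset, the linear part of Eq. (S2) is $-c^2\partial_x^2+\gamma\varepsilon\,\omega_x^2x^2/4$, whose level spacing is Eq. (4). By Kohn's theorem, the nonlinearity does not change this frequency while the minority stays in the harmonic region.

For a three-dimensional Thomas-Fermi cloud with $U$ and $A_\ell$ dropped, the trial function $\chi=x$ bounds the gap by $c^2/\langle x^2\rangle=7\omega_D^2/4\mu$. This is the finite-size estimate in the main text.

## II. Onset at arbitrary density

*Plane-wave state.* Take a uniform state with spinor $u(\theta)$, and write $C=\cos\theta$ and $S=\sin\theta$. Minimizing Eq. (1) gives $k_x=C$ and

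$$
W\equiv4w/S=4-2n\bar p/C,\qquad \bar p=hC-f. \tag{S4}
$$

Define $G=g+hC^2-2fC$ and $D=W-4S^2+2nhS^2$. Differentiating at fixed $w$ gives

$$
\frac{dC}{dn}=-\frac{2S^2\bar p}{D},\qquad \mu'\equiv\frac{d\mu}{dn}=G-\frac{2nS^2\bar p^2}{D}.
$$

*Roton.* For an excitation with momentum $q\mathbf e_x$, let $t=q^2$. In the basis $(u,v)$, define

$$
L=\begin{pmatrix}t&0\\0&t+W\end{pmatrix},\qquad
J=\begin{pmatrix}0&S\\S&2C\end{pmatrix},\qquad
\mathcal G=\begin{pmatrix}G&-S\bar p\\-S\bar p&hS^2\end{pmatrix}.
$$

The sum $Y_+$ and the difference $Y_-$ of the two Bogoliubov amplitudes obey

$$
(\omega-2qJ)Y_+=LY_-,\qquad(\omega-2qJ)Y_-=(L+2n\mathcal G)Y_+ .
$$

Hence $\det K=0$, with $K=L+2n\mathcal G-(\omega-2qJ)L^{-1}(\omega-2qJ)$. Expanding this $2\times2$ determinant gives

$$
(t+W)\det K=P+8qQ\,\omega+O(\omega^2), \tag{S5}
$$

where

$$
\begin{aligned}
P={}&(t+W)\big[(t+2nG)(t+D)-4n^2S^2\bar p^2\big]\\
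&-4t\big[S^2(t+D)+4C^2(t+2nG)+8nCS^2\bar p\big],
\end{aligned}\tag{S6}
$$

$$
Q=C(t+4S^2+2nG)+nS^2\bar p\,(2+W/t). \tag{S7}
$$

The roton lies at $q<0$. Near zero frequency it obeys $\omega\simeq P/(8\sqrt t\,Q)$. Its gap closes when the cubic $P(t)$ has a positive double root, $P=P_t=0$.

*Trapped rotons.* In the uniform tube the stationary current vanishes. As $R\to\infty$, the background is therefore locally the state (S4), with $n''(0)=-\omega_x^2/2\mu'$.

Since $Q\ne0$, the roton is a simple root, separated from the other branches. Its semiclassical Hamiltonian is then the local dispersion $\omega(q,x)$, as in Ref. [14]. The lowest states have width $O(R^{1/2})$, so a quadratic expansion is sufficient. The mixed derivative vanishes because $n'(0)=0$. Gradient corrections shift the low levels by a common amount of order $1/R$, which does not affect their spacing at leading order.

At onset, the lowest level condenses and the next one is the compression mode. Its frequency obeys $\omega_{\rm on}^2=(\partial_q^2\omega)(\partial_x^2\omega)$, which gives

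$$
\frac{\omega_{\rm on}^2}{\omega_x^2}=-\frac{P_{tt}\,P_n}{32\,\mu'Q^2},\qquad
P_n=\partial_nP-\frac{2S^2\bar p}{D}\,\partial_CP. \tag{S8}
$$

In the partial derivatives, $W$ is expressed through $n$ and $C$ by the last form of Eq. (S4).

To obtain Eq. (5), differentiate $\Delta_{\rm rot}(\Omega_c(\mu),\mu)=0$. The local gap near the center is then $(\partial_\Omega\Delta_{\rm rot})(d\Omega_c/d\mu)\,V(x)$, and the oscillator frequency follows.

*Check and evaluation.* Expanding Eq. (S6) to second order in $n$ near $\Omega_0$ gives $\min_tP=64c^2(\Delta g\,n-\Gamma n^2)$, with the same $\Gamma$ as in Eq. (3). This confirms that coefficient independently of Eq. (S1). Together with $P_{tt}\to8c^2$ and $Q\to4c$, it reduces Eq. (S8) to Eq. (4).

For ⁴¹K, we have $h/g=0.3834$ and $f/g=0.1779$, and $\mu=0.43$ corresponds to $gn=0.44$. The double root lies at $C=0.8379$ and $t=2.99$. There $P_{tt}=8.00$, $P_n=-0.75g$, $Q=4.28$ and $\mu'=0.969g$. These values give the numbers in the main text.

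## III. Trap geometries

Let $\xi_i=x_i/R_i$ and $Y=1-\xi^2$, so that $n=n_0Y$. We use the constants

$$
\Gamma_1=\frac{w^4p(2p+gc+3f)}{2c^2},\qquad
\Gamma_2=\frac{w^4p^2}{4c^2},\qquad
\Gamma_3=\frac{w^4(p+gc-f)^2}{4c^2}.
$$

*General harmonic trap.* Write $A_r=-a_rn$ with $a_r=w^2p/2c^2$. For $i=y,z$, define

$$
r_i=\frac{\omega_i^2}{\omega_D^2+2\omega_i^2},\qquad m_0=\frac{r_y+r_z}{2+r_y+r_z}.
$$

Substitution shows that the continuity equation is solved by

$$
S_r=-a_rn_0(1-m_0)\,x\Big[1-\tfrac13\xi_x^2-\sum_{i=y,z}(1-2r_i)\xi_i^2\Big]. \tag{S9}
$$

It follows that

$$
j_x=a_rn_0\Big[m_0Y-2(1-m_0)\sum_{i=y,z}r_i\xi_i^2\Big]. \tag{S10}
$$

On the $x$ axis, Eq. (S3) becomes $U=\Delta g\,n-(\Gamma+m_0\Gamma_1+m_0^2\Gamma_2)n^2$. Off the axis, the second term of Eq. (S10) adds a positive transverse curvature, so the center is a minimum of $U$ at onset.

The part of $A_\ell$ that cannot be gauged away is proportional to $\xi_y^2+\xi_z^2$. It is $O(1/R)$ on the central states, whose momenta are $O(R^{-1/2})$, and is therefore negligible. This gives Eq. (6).

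This result concerns the center of a vortex-free cloud. In a cloud that is very large in all directions, the flow can also populate surface states or admit vortices. The three geometries of Sec. III of the main text avoid both effects.

*Cigar.* For $\varepsilon R_\perp\ll1$, $\chi$ is constant across the cigar. Let $\langle\cdot\rangle$ be the density-weighted transverse average. Then

$$
\langle n\rangle=\tfrac23n_0Y,\qquad\langle n^2\rangle=\tfrac12n_0^2Y^2,\qquad {\rm Var}\,n=\tfrac19\langle n^2\rangle,
$$

with $Y=1-\xi_x^2$. We use this Thomas-Fermi profile up to the tips.

Zero axial current requires $j_x=a_r(n-\langle n\rangle)$. After $\langle A_\ell\rangle$ is gauged away, the minority kinetic energy retains the term $\Gamma_3{\rm Var}\,n$. The axial potential is thus $\Delta g\langle n\rangle-\bar\Gamma\langle n^2\rangle$, with

$$
\bar\Gamma=\Gamma+\tfrac19(\Gamma_1+\Gamma_2-\Gamma_3). \tag{S11}
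$$

*Sphere.* For $w\ll1$, we have $\Gamma=O(w^2)$, $\Gamma_3=O(w^4)$ and $\Gamma_{1,2}=O(w^6)$. The gauge fields thus give relative corrections of at most $O(w)$. The condition $\varepsilon R\gg1/w$ puts the minority in the Thomas-Fermi regime. The condition $\varepsilon R\lesssim1/w^2$ keeps the synthetic flux bounded, so no vortices enter.

For the sphere and the uniform tube, we set $\bar\Gamma=\Gamma$ and $\langle n^k\rangle=n^k$.

## IV. Collective mode frequencies

*Hydrodynamic equation.* Let $d$ be the number of dimensions in which $\chi$ varies. The density integrated over the other directions is $\mathcal N\propto Y^{1+\alpha}$. We have $(d,\alpha)=(1,0)$ for the tube, $(1,1)$ for the cigar and $(3,0)$ for the sphere.

The Thomas-Fermi ground state of Eq. (S2) is

$$
\rho\equiv|\chi|^2=\frac{\bar\Gamma\langle n^2\rangle_0}{4fc\,\langle n\rangle_0}\,(b-\xi^2)_+,\qquad
b=1-\frac{\Delta g\,\langle n\rangle_0}{\bar\Gamma\langle n^2\rangle_0}.
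$$

The subscript 0 denotes the trap center. Since $\Delta g$ is linear in $\Omega-\Omega_0$ at this order, this $b$ is that of the main text.

Following Ref. [15], small oscillations of $\rho$ and of the phase $\phi$ of $\chi$ obey

$$
\mathcal N\partial_t\delta\rho=-2c^2\nabla\!\cdot(\mathcal N\rho\nabla\phi),\qquad
\partial_t\phi=-4fc\langle n\rangle\,\delta\rho .
$$

The local stripe wave vector oscillates by $-\partial_x\phi$, so the compression mode is the lowest mode that is odd in $x$. Using $R^2=4\mu/\omega_x^2$, we obtain Eq. (7) with $\omega_{\rm on}^2=\omega_D^2\bar\Gamma\langle n^2\rangle_0/\mu$ and

$$
\lambda(b)=\inf_{\phi\ {\rm odd\ in}\ \xi_x}\frac{\int a\,|\nabla_\xi\phi|^2}{\int Y^\alpha\phi^2},\qquad a=Y^{1+\alpha}(b-\xi^2). \tag{S12}
$$

The integrals run over $\xi^2<\min(1,b)$, and the infimum is over smooth functions.

*Comparison identity.* We use the classical Barta-Picone argument. Let $F$ be odd in $\xi_x$ and positive for $\xi_x>0$, and define $\Lambda=-\nabla\!\cdot(a\nabla F)/(Y^\alpha F)$. Integration by parts gives

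$$
\int a|\nabla\phi|^2-\int\Lambda Y^\alpha\phi^2=\int aF^2|\nabla(\phi/F)|^2\ge0. \tag{S13}
$$

For the functions $F$ used below, the boundary terms vanish. On the plane $\xi_x=0$ this is because $\phi=O(\xi_x)$, and on the outer boundary it is because $a\nabla F/F\to0$. Hence $\lambda\ge\inf\Lambda$. If $F$ has finite energy, the choice $\phi=F$ also gives $\lambda\le\sup\Lambda$.

*The range $0<b\le1$.* Take $F=\xi_xY^\nu$. Differentiation gives

$$
\Lambda=2Y-4\nu\xi^2+(b-\xi^2)\Big[2(\alpha+\nu+1)+2\nu(d+1)-4\nu(\alpha+\nu)\frac{\xi^2}{Y}\Big].
$$

Choose $\nu$ as the larger root of $2\nu^2+(2\alpha+d+4)\nu+\alpha+2=0$, and set $\lambda_*=-4\nu(1+\alpha+\nu)$. Then

$$
\Lambda=2-(2-\lambda_*)b+4\nu(\alpha+\nu)\,\frac{(1-b)\,\xi^2}{1-\xi^2}. \tag{S14}
$$

For $d=1$, we have $\nu=-1/2$ and $\lambda_*=1+2\alpha$. For the sphere, $\nu=(\sqrt{33}-7)/4$ and $\lambda_*=(5\sqrt{33}-27)/2$.

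For $b<1$, the last fraction in Eq. (S14) runs from $0$ to $b$. Therefore $\lambda$ lies between $2-(2-\lambda_*)b$ and $2-(2+4\nu)b$. This is the first row of the table, and it shows that $\lambda\to2$ as $b\to0$.

*The point $b=1$.* Here $\Lambda\equiv\lambda_*$, so $\lambda\ge\lambda_*$. For the cigar and the sphere, $\alpha+2\nu>-1$. The function $F$ then has finite energy, and $\lambda(1)=\lambda_*$.

For the uniform tube, take $\phi=\xi_xY^\sigma$ with $\sigma\downarrow-1/2$. Both integrals in Eq. (S12) diverge as $1/(2\sigma+1)$, and their ratio tends to 1. Thus $\lambda(1)=1$, although the infimum is not attained.

*The range $b\ge1$.* Write $a=Y^{2+\alpha}+(b-1)Y^{1+\alpha}$. The first part contributes at least $\lambda_*$ to the quotient, by the case $b=1$. For the second part, Eq. (S13) with $F=\xi_x$ gives

$$
\int Y^{1+\alpha}|\nabla\phi|^2\ge2(1+\alpha)\int Y^\alpha\phi^2 .
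$$

An upper bound follows from the trial function $\phi=\xi_x$. Together,

$$
\lambda_*+2(1+\alpha)(b-1)\le\lambda\le2(1+\alpha)\Big[b-\frac{d}{d+2\alpha+4}\Big]. \tag{S15}
$$

*Minimum.* For $\alpha=0$, both lower bounds exceed $\lambda_*$ unless $b=1$, where $\lambda=\lambda_*$. The minimum is therefore at $\Omega_0$. For the cigar, $\lambda\ge2$ everywhere, and this value is approached at onset.

In an anisotropic trap, $|\nabla_\xi\phi|^2$ is replaced by $\sum_i(\tilde\omega_i/\omega_D)^2(\partial_{\xi_i}\phi)^2$, with $\tilde\omega=(\omega_D,\omega_y,\omega_z)$. Bounding each $\tilde\omega_i$ below by the smallest one and using the result for the sphere proves Eq. (8).
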